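\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath}
\usepackage[total={17cm,22cm},top=2.5cm,left=2.3cm]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{problem}[theorem]{Problem}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\smax}{max}

\begin{document}

\title{The Whitney problem for convex functions beyond first order}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Given a compact set $E\subset\R^n$ and $m\in\{2,3,\dots,\infty\}$, we study which functions or jets on $E$ have a convex extension of class $C^m$. For $m=1$, two explicit conditions characterise the extendable jets. We prove that no theorem of this kind holds at any higher order. For each $n\geq 6$ there is a compact set $E$, equal to the closure of its interior, on which the traces of convex $C^m$ functions form a complete analytic, and hence non-Borel, set for every $m\geq 2$. On compact convex sets we obtain positive results in all dimensions. A three-point inequality characterises convex $C^2$ extendability. For higher orders, the necessary condition of Azagra and Mudarra yields convex extensions with a loss of two derivatives, instead of $n+1$. This loss is optimal even for convex bodies, which answers a question of theirs.
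\end{abstract}

\maketitle

\section{Introduction and main results}

Let $E\subset\R^n$ be compact and nonempty. An \emph{$m$-jet} on $E$ is a family $(P_y)_{y\in E}$ of polynomials of degree at most $m$ (formal power series if $m=\infty$) that depends continuously on $y$. We identify it with the point $(y\mapsto\partial^\alpha P_y(y))_{|\alpha|\leq m}$ of the Polish space $\prod_{|\alpha|\leq m}C(E)$. A function $F\in C^m(\R^n)$ \emph{extends} the jet if $P_y$ is its Taylor expansion of order $m$ at each $y\in E$. The jets that have an extension are described by Whitney's theorem \cite{W34}, and are called \emph{Whitney jets}. We write
$$
C^m_{\conv}(E):=\{F|_E \,:\, F\in C^m(\R^n),\ F \text{ convex}\}\subset C(E).
$$
A \emph{convex body} is a compact convex set with nonempty interior.

\smallskip

Our subject is the convex form of Whitney's problem.

\begin{problem}\label{prob}
Given $m\in\N\cup\{\infty\}$ and a function or an $m$-jet on a compact set $E\subset \R^n$, how can one decide whether it has a \emph{convex} extension of class $C^m(\R^n)$?
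\end{problem}

For $1$-jets the answer is known. Azagra and Mudarra \cite{AM17} proved that a continuous pair $(f,G)$ has a convex $C^1$ extension exactly when $f(y)\geq f(z)+\langle G(z),y-z\rangle$ on $E\times E$, with equality only if $G(y)=G(z)$. This theory now covers the classes $C^{1,\omega}$, unbounded sets and superreflexive spaces \cite{ALeGM18,AM17,AM19a}. Deck and Mudarra \cite{DM25} and Mudarra \cite{M26} have recently obtained extensions with the best possible Lipschitz constant.

Much less is known for $m\geq 2$. Azagra, Drake and Haj{\l}asz \cite{ADH24} point out the lack of any corresponding result for convex $C^2$ jets. On compact \emph{convex} sets, functions with positive definite Hessian were extended by Ghomi \cite{G02} and Yan \cite{Y14}. The closest work to ours is that of Azagra and Mudarra \cite{AM19b}, again on compact convex sets. They solved the problem for $m=\infty$, and for finite $m$ they constructed extensions with a loss of $n+1$ derivatives.

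\medskip

This paper contains three results.

\begin{itemize}
\item For every $2\leq m\leq\infty$ and $n\geq 6$, Problem \ref{prob} cannot be solved by any Borel condition on the data, either for functions or for jets.
\item On compact convex sets, we solve the problem for $2$-jets by means of an inequality between three polynomials of the jet.
\item On compact convex sets, we reduce the loss of derivatives in \cite{AM19b} from $n+1$ to $2$, and we show that $2$ is optimal even for convex bodies.
\end{itemize}

Without convexity, the problem for functions and finite $m$ was solved by Fefferman \cite{F06}. Jiang, Luli and O'Neill \cite{JLO22} extended his solution to pointwise convex constraints, such as $F\geq0$. Both solutions use a refinement procedure that stops after finitely many steps. For strongly convex $C^{1,1}$ extensions of functions, see Drake \cite{D24}.

\medskip

Recall that a subset of a Polish space is \emph{analytic} if it is a continuous image of a Polish space. It is \emph{complete analytic} if, moreover, every analytic subset of a zero-dimensional Polish space is its preimage under a continuous map. Such a set is never Borel; see \cite{K95}. Our main theorem is the following.

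\begin{theorem}\label{thm:main}
For each $n\geq6$ there is a compact set $E\subset\R^n$, equal to the closure of its interior, with the following property. For every $m\in\{2,3,\dots,\infty\}$, the set $C^m_{\conv}(E)$ is complete analytic in $C(E)$. The set of $m$-jets on $E$ that have a convex $C^m$ extension is not Borel either.
\end{theorem}

Let us explain what this excludes. A family of non-strict inequalities that depend continuously on the data defines a closed set, however many points and parameters it involves. Prefixing quantifiers such as ``there is $M\in\N$'' or ``for every $\varepsilon\in\mathbb{Q}_+$ there is $\delta\in\mathbb{Q}_+$'' produces a Borel set. Whitney's conditions have this form, and so do the conditions $(CW^{1,\omega})$ of \cite{AM17,DM25} and $(CW^m)$ of \cite{AM19b}. The $C^1$ criterion quoted above defines a $G_\delta$ set. By Theorem \ref{thm:main}, no countable combination of such conditions characterises convex $C^m$ extendability, even if the conditions are designed for one particular set $E$. Convexity is responsible for this: the space of all traces of $C^m$ functions is Borel in $C(E)$, being an injective continuous image of a separable Fr\'echet space.

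We record two consequences. The first concerns interpolation by convex hypersurfaces, whose first-order version was studied in \cite{AM17}.

\begin{corollary}\label{cor:bodies}
Let $2\leq m\leq\infty$. The family of compact subsets of $\R^7$ that lie on the boundary of a convex body of class $C^m$ is not Borel for the Hausdorff metric.
\end{corollary}

\begin{corollary}\label{cor:infty}
On the set $E$ of Theorem \ref{thm:main} there is a function that has a $C^\infty$ extension, and a convex $C^k$ extension for every finite $k$, but no convex $C^\infty$ extension.
\end{corollary}

By \cite{AM19b}, the behaviour in Corollary \ref{cor:infty} cannot occur on a convex body.

\medskip

We now turn to a compact convex set $C\subset\R^n$, where $n$ is arbitrary. We say that a $2$-jet on $C$ satisfies \eqref{MW} if for every $\varepsilon>0$ there is $\delta>0$ such that
\begin{equation}\label{MW}
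P_{\frac{y+y'}{2}}\Big(\frac{x+x'}{2}\Big)\leq\frac{P_y(x)+P_{y'}(x')}{2}+\varepsilon\big(|x-y|^2+|x'-y'|^2\big) \tag{$MW^2$}
\end{equation}
whenever $y,y'\in C$, $|x-y|\leq\delta$ and $|x'-y'|\leq\delta$. The points $y$ and $y'$ may be far apart.

\begin{theorem}\label{thm:C2}
A Whitney $2$-jet on a compact convex set $C\subset\R^n$ has a convex extension of class $C^2(\R^n)$ if and only if it satisfies \eqref{MW}.
\end{theorem}

For finite $m\geq2$, the necessary condition found in \cite{AM19b} asks that for every $\varepsilon>0$ there be $\delta>0$ with
\begin{equation}\label{CW}
D^2P_y(x)\geq-\varepsilon|x-y|^{m-2}I\quad\text{for all}\quad y\in C,\ 0<|x-y|\leq\delta. \tag{$CW^m$}
\end{equation}

\begin{theorem}\label{thm:loss}
Let $2\leq m<\infty$.
\begin{enumerate}
\item If a Whitney $(m+2)$-jet on a compact convex set $C\subset\R^n$ satisfies $(CW^{m+2})$, then the $m$-jet obtained by truncating it has a convex extension of class $C^m(\R^n)$.
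\item There are a convex body $C\subset\R^3$ and a polynomial $f$, convex on $C$, whose jets on $C$ satisfy $(CW^{m})$ and $(CW^{m+1})$, and yet $f|_C\notin C^m_{\conv}(C)$.
\end{enumerate}
\end{theorem}

It was shown in \cite{AM19b} that two derivatives may have to be lost when $C$ has empty interior, and that at most one is lost on finite intersections of ovaloids. That paper left open whether \eqref{CW} suffices, with no loss, on convex bodies. Part (2) gives a negative answer for every finite $m\geq2$.

\begin{remark}
We do not know whether Theorem \ref{thm:main} holds for $2\leq n\leq5$. Its proof uses data that force every convex extension to be affine on certain segments, so it says nothing about strictly convex extensions. On convex sets, Theorem \ref{thm:scales} below gives a necessary and sufficient condition for every finite $m\geq 2$, but we make that condition explicit only for $m=2$.
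\end{remark}

The idea behind Theorem \ref{thm:main} is as follows. Along the segments just mentioned, the transversal Hessian of an extension is an unknown $2\times2$ matrix. We attach one diagonal entry of this matrix, at a suitable point and suitably normalised, to each node of an infinitely branching tree. If the entry at a node is positive, then convexity and $C^m$ smoothness make it positive at all but finitely many children of that node. The data start this process at the root and can block it at any chosen set of nodes. An extension then exists exactly when the process can go on forever.

\medskip

Section \ref{sec:prelim} collects our tools. In Section \ref{sec:construction} we build a family of functions indexed by trees, and in Section \ref{sec:main} we use it to prove Theorem \ref{thm:main} and its corollaries. Section \ref{sec:convex}, which is independent of Sections \ref{sec:construction} and \ref{sec:main}, contains the proofs of Theorems \ref{thm:C2} and \ref{thm:loss}.

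\section{Preliminaries: smooth maxima, conjugates and trees}\label{sec:prelim}

We put $\N=\{1,2,\dots\}$, and $B(x,r)$ denotes an open ball. For a symmetric matrix $H$ we write $H[\eta]=\langle H\eta,\eta\rangle$. A matrix-valued function $H$ is called convex if $H[\eta]$ is convex for every $\eta$. By $\zeta_\delta=\delta^{-n}\zeta(\cdot/\delta)$ we denote a standard even, nonnegative mollifier supported in $\overline B(0,\delta)$.

\subsection{Smooth maxima}
Fix $h\in C^\infty(\R)$ with
$$
h=0\ \text{ on }(-\infty,-1],\qquad h''>0\ \text{ on }(-1,1),\qquad h(q)=q\ \text{ for }q\geq1;
$$
a mollification of $\max\{q,0\}$ will do. For $\gamma>0$ put
$$
\smax_\gamma(a,b):=b+\gamma\, h\big((a-b)/\gamma\big).
$$
This function is smooth, convex and non-decreasing in each variable, so it maps pairs of convex functions to convex functions. It is at least $\max\{a,b\}$, with equality when $|a-b|\geq\gamma$. Gluing convex functions in this way is a well-known device; see \cite{A13}. The next lemma is also known \cite{AM19b}.

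\begin{lemma}\label{lem:global}
Let $2\leq m\leq\infty$, and let $u$ be convex and of class $C^m$ on an open convex neighbourhood of a compact convex set $C\subset\R^n$. Then some convex $F\in C^m(\R^n)$ agrees with $u$ near $C$.
\end{lemma}

\begin{proof}
Let $d$ be the distance to $C$, and choose $r>0$ so that $u$ is defined on $\{d<3r\}$. The function $G=\Lambda(d*\zeta_{r/4}-r)$ is smooth and convex for $\Lambda>0$. If $\Lambda$ is large, then $G\leq u-1$ on $\{d\leq r/2\}$ and $G\geq u+1$ on $\{3r/2\leq d\leq2r\}$. Take $F=\smax_1(G,u)$ on $\{d<2r\}$, and $F=G$ elsewhere.
\end{proof}

\subsection{Partial conjugates}
In Sections \ref{sec:construction} and \ref{sec:main}, points of $\R^6$ are written
$$
(t,z),\qquad t=(w,t_3)\in\R^2\times\R,\qquad z=(s,y)\in\R\times\R^2,
$$
and $\Omega=B(0,6)\subset\R^3$. The classical partial Legendre transform turns convexity in $t$ into convexity in all variables.

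\begin{lemma}\label{lem:legendre}
Let $2\leq m\leq \infty$ and $W\in C^m(\Omega\times\R^3)$. Assume that $\|D_z^2W\|\leq1/2$, and that $W$ and $\nabla W$ vanish on $\{y=0\}$. Define
$$
\cL W(t,x):=\sup_{z\in\R^3}\big\{\langle x,z\rangle-\tfrac12|z|^2+W(t,z)\big\},\qquad (t,x)\in\Omega\times\R^3.
$$
Then the following hold, for every $z_0=(s,0)$.
\begin{enumerate}
\item $\cL W$ is of class $C^m$ and $D_x^2\cL W>0$. If $W$ is convex in $t$, then $\cL W$ is convex.
\item At $(t,z_0)$ we have $\cL W=s^2/2$, $\nabla\cL W=(0,z_0)$ and $D_y^2\cL W=(I-D_y^2W)^{-1}$.
\item If $|x-z_0|<\delta$, the supremum is attained in $B(z_0,2\delta)$.
\end{enumerate}
\end{lemma}

\begin{proof}
The expression in braces is strongly concave in $z$. Its unique maximiser $z=z(t,x)$ solves $x=z-\nabla_zW(t,z)$. By the implicit function theorem, $z$ is of class $C^{m-1}$ and $D_xz=(I-D_z^2W)^{-1}$. Since $\nabla\cL W(t,x)=(\nabla_tW(t,z),z)$, we get $\cL W\in C^m$ and $D_x^2\cL W=(I-D_z^2W)^{-1}$. If $W$ is convex in $t$, then $\cL W$ is a supremum of convex functions of $(t,x)$. This proves (1).

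For (2), note that $z(t,z_0)=z_0$ and $D_z^2W(t,z_0)=0\oplus D_y^2W(t,z_0)$. Finally, $|\nabla_zW(t,z)|\leq|z-z_0|/2$, so the maximiser satisfies $|z-z_0|\leq2|x-z_0|$. This gives (3).
\end{proof}

\subsection{Trees}
Let $\Sigma$ be the set of finite sequences in $\N$, including the empty sequence $\emptyset$. We write $|\sigma|$ for the length of $\sigma$, and $\pi\preceq\sigma$ if $\pi$ is an initial segment of $\sigma$. The \emph{children} of $\sigma$ are the sequences $\sigma i$ with $i\in\N$, and $\sigma^-$ is the parent of $\sigma\neq\emptyset$. A \emph{tree} is a subset of $\Sigma$ closed under taking initial segments. Subsets of $\Sigma$ are regarded as points of the compact space $\{0,1\}^\Sigma$.

We use two classical theorems. The set of trees that have an infinite branch is complete analytic \cite[Theorem 27.1]{K95}. The image of a Borel set under a continuous map between Polish spaces is Borel if the map is injective on that set (Lusin--Souslin, \cite[Theorem 15.1]{K95}).

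We call a tree $S$ \emph{cofinite} if it contains the empty sequence and each $\sigma\in S$ has all but finitely many of its children in $S$. The following reduction is standard.

\begin{lemma}\label{lem:trees}
There is a continuous map $U\mapsto T(U)$ from trees to subsets of $\Sigma$ such that $U$ has an infinite branch if and only if $T(U)$ contains a cofinite tree.
\end{lemma}

\begin{proof}
For sequences of equal length, let $\pi\leq\sigma$ mean coordinatewise inequality. Put $T(U)=\{\sigma:\pi\leq\sigma\text{ for some }\pi\in U\}$. This map is continuous, because only finitely many $\pi$ lie below a given $\sigma$. If $\beta$ is an infinite branch of $U$, then $\{\sigma:\sigma\geq(\beta_1,\dots,\beta_{|\sigma|})\}$ is a cofinite tree inside $T(U)$. Conversely, a cofinite tree inside $T(U)$ has an infinite branch $\beta$. Then $\{\pi\in U:\pi\leq(\beta_1,\dots,\beta_{|\pi|})\}$ is an infinite, finitely branching tree, and it has an infinite branch by K\"onig's lemma.
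\end{proof}

\section{Functions indexed by trees: construction and regularity}\label{sec:construction}

Fix $m\in\{2,3,\dots,\infty\}$. For each cofinite tree $S$ and each $T\subset\Sigma$ we construct a function $W_{S,T}\in C^m(\Omega\times\R^3)$. It is convex in $t$ when $S\subset T$, and on a certain open set it does not depend on $S$.

\subsection{The variable $t$}
We identify $w\in\R^2$ with $(w,0)\in\R^3$. Functions of $w$ are also regarded as functions of $t=(w,t_3)$ that do not depend on $t_3$. Let $D\subset\R^2$ be the open disc with centre $o=(2,0)$ and radius $1$, and put
$$
\phi(w):=h(|w-o|^2-2).
$$
Then $\phi$ vanishes on $\overline D$ and is positive elsewhere. For $k\geq0$ let $\nu_k=4^{-k-1}$ and
$$
p_k:=(\nu_k,\nu_k^2),\qquad a_k:=\big(2,\,2(\nu_k+\nu_{k+1})-\nu_k\nu_{k+1}\big),\qquad I_k:=[a_k,p_{k+1}].
$$
We have $a_k\in D$ and $p_k\notin\overline D$, and $p_k$ lies in the relative interior of the segment $I_k$. On $I_k$,
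$$
\frac{w_2}{w_1}=\nu_k+\nu_{k+1}-\frac{\nu_k\nu_{k+1}}{w_1}.
$$
This quotient increases with $w_1$, equals $\nu_{k+1}$ at $p_{k+1}$ and $\nu_k$ at $p_k$, and stays below $5\nu_k/4$. Consider the affine functions
$$
\ell_j(w):=1+3\nu_{j+1}^{-2}(\nu_{j+1}w_1-2w_2),\qquad j\geq0.
$$
We have $\ell_j\leq-2$ where $w_1\geq\nu_{j+1}$ and $w_2/w_1\geq\nu_{j+1}$. We have $\ell_j>1$ where $w_1>0$ and $w_2/w_1<\nu_{j+1}/2$. Therefore
\begin{equation}\label{eq:ell}
\ell_j>1\ \text{ on }I_k\ \ (j\leq k-2),\qquad \ell_j\leq-2\ \text{ on }[a_k,p_k]\ \ (j\geq k-1),\qquad \ell_k\leq-2\ \text{ on }I_k.
\end{equation}

Choose $\theta\in C^\infty(\R)$ equal to $1$ on $(-\infty,-1/2]$ and to $0$ on $[1/2,\infty)$, and set
$$
\theta_j:=\theta\circ\ell_j,\qquad \psi_j:=\Lambda_j\,h\circ\ell_j,
$$
where the constants $\Lambda_j>0$ are fixed in Lemma \ref{lem:convexity}. From \eqref{eq:ell} we obtain:
\begin{itemize}
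\item[(G1)] near $p_k$, we have $\theta_j=0$ for $j\leq k-2$ and $\theta_j=1$ for $j\geq k-1$;
\item[(G2)] every $\psi_j$ is affine on $[a_k,p_k]$;
\item[(G3)] $\psi_j$ is affine on $I_k$ if $j=k$ or $j\leq k-2$.
\end{itemize}

\begin{lemma}\label{lem:convexity}
The constants $\Lambda_j$ can be chosen so that
$$
\phi\Big(\sum_j u_j\theta_j\Big)^2+\sum_j\bar u_j^2\,\psi_j
$$
is convex on $\{|w|<6\}$ for all finitely supported real sequences with $|u_j|\leq|\bar u_j|$.
\end{lemma}

\begin{proof}
Primes on functions of $w$ denote derivatives along a fixed unit vector. Put $g=h'(|w-o|^2-2)\in[0,1]$. For $|w|<6$ we have $\phi''\geq2g$ and $|\phi'|\leq16g$. Since $h(q)\leq(q+1)h'(q)$, we also have $\phi\leq64g$. Hence $V=\sum_ju_j\theta_j$ satisfies
\begin{align*}
(\phi V^2)''&=\phi''V^2+4\phi'VV'+2\phi VV''+2\phi (V')^2
\geq g\big(2V^2-128|V|(|V'|+|V''|)\big)\\
&\geq-2^{12}\big((V')^2+(V'')^2\big)\geq-\sum_j2^{13+j}\big((\theta_j')^2+(\theta_j'')^2\big)u_j^2,
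\end{align*}
where the last step is the Cauchy--Schwarz inequality. The function $(\theta_j')^2+(\theta_j'')^2$ vanishes off $\{|\ell_j|\leq1/2\}$, and it is at most $(\ell_j')^2$ times a constant that depends only on $j$. On the other hand $\psi_j''=\Lambda_jh''(\ell_j)(\ell_j')^2\geq0$, and $h''$ has a positive minimum on $[-1/2,1/2]$. So for large $\Lambda_j$ we get $\psi_j''\geq2^{13+j}((\theta_j')^2+(\theta_j'')^2)$ in every direction.
\end{proof}

For $k\geq1$, consider the two points
$$
c_k^\pm:=\big(p_k,\pm\sqrt{16-|p_k|^2}\,\big)
$$
of the sphere $\{|t|=4\}$. Their midpoint is $p_k$. Let $Q$ be the closure of $B(0,3)\cup\{c_k^\pm:k\geq1\}$ in $\R^3$.

\begin{lemma}\label{lem:caps}
For each $k\geq1$ there are $K_k,L_k\in C^\infty(\R^3)$ that vanish near $Q\setminus\{c_k^+,c_k^-\}$, such that $L_k=\phi$ near $c_k^\pm$ and $K_k-\beta L_k$ is convex for every $\beta\in[0,1]$.
\end{lemma}

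\begin{proof}
Let $c$ be one of the points $c_k^\pm$. It is isolated in $Q$, and it is the only point of $\overline B(0,4)$ at distance $8$ from $-c$. Hence $Q\setminus\{c\}\subset B(-c,R)$ for some $R<8$. The function $\kappa_c(t)=h(|t+c|^2-R^2-1)$ is convex, vanishes on $\overline B(-c,R)$, and has positive definite Hessian outside this ball. Let $\vartheta_c$ be a smooth function that equals $1$ near $c$ and has compact support disjoint from $\overline B(-c,R)$. Take $L_k=(\vartheta_{c_k^+}+\vartheta_{c_k^-})\phi$, and let $K_k$ be a large multiple of $\kappa_{c_k^+}+\kappa_{c_k^-}$.
\end{proof}

\subsection{The variable $z$}
Define $s_\emptyset=0$, $r_\emptyset=1$ and
$$
s_{\sigma i}:=s_\sigma+4^{-i}r_\sigma,\qquad r_{\sigma i}:=4^{-i-1}r_\sigma,\qquad z_\sigma:=(s_\sigma,0),\qquad B_\sigma:=\overline B(z_\sigma,r_\sigma)\subset\R^3.
$$
The balls $B_{\sigma i}$, $i\in\N$, are pairwise disjoint and lie in $B(z_\sigma,r_\sigma/2)\cap\{s>s_\sigma\}$. Thus $B_\pi$ and $B_\sigma$ are disjoint unless $\pi\preceq\sigma$ or $\sigma\preceq\pi$. To the left of $z_\sigma$ we place
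$$
J_\sigma:=(s_\sigma-r_\sigma/2,\,s_\sigma)\subset[-1,1],\qquad G_\sigma:=B(z_\sigma,r_\sigma/2)\cap\{s<s_\sigma\}.
$$
The set $\overline{G_\sigma}$ meets $B_\pi$ only if $\pi\preceq\sigma$.

Let $\chi:\R^3\to[0,1]$ be smooth, supported in $B(0,1)$ and equal to $1$ on $B(0,1/2)$. Put $\chi_\sigma(z)=\chi((z-z_\sigma)/r_\sigma)$. Let $e_k=(1,0)$ for even $k$ and $e_k=(0,1)$ for odd $k$. Fix a bijection $N:\Sigma\to\N\cup\{0\}$ with $N(\emptyset)=0$, and let $\mu_\sigma=\min\{N(\sigma),m-2\}$. With numbers $\varepsilon_\sigma\in(0,1]$ to be chosen below, define
$$
v_\sigma(s,y):=\varepsilon_\sigma(s-s_\sigma)^{\mu_\sigma}\langle y,e_{|\sigma|}\rangle\,\chi_\sigma(s,y).
$$

For a cofinite tree $S$, define
$$
\omega_\sigma:=1-\sum_{i\,:\,\sigma i\notin S}\chi_{\sigma i}\quad\text{if }\sigma\in S,\qquad\qquad\omega_\sigma:=0\quad\text{if }\sigma\notin S.
$$
The sum is finite, so $\omega_\sigma$ is smooth, with values in $[0,1]$. Since $|z-z_\sigma|\leq5r_{\sigma i}$ on $B_{\sigma i}$, we have
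\begin{equation}\label{eq:symbol}
\|D^j\omega_\sigma(z)\|\leq A_j|z-z_\sigma|^{-j},\qquad j\geq0,
\end{equation}
with constants $A_j$ that \emph{do not depend on $S$}.

\subsection{The functions $W_{S,T}$}
Let $S$ be a cofinite tree and let $T\subset\Sigma$. We set $W^0:=\sum_\sigma\psi_{|\sigma|}v_\sigma^2$ and
\begin{equation}\label{eq:W}
W_{S,T}:=W^0+\phi\Big(\sum_\sigma\theta_{|\sigma|}\,\omega_\sigma v_\sigma\Big)^2
+\sum_\sigma\big(\one_T(\sigma)K_{|\sigma|+1}-\omega_\sigma^2L_{|\sigma|+1}\big)\Big(v_\sigma+\sum_{i\in\N}v_{\sigma i}\Big)^2.
\end{equation}
The precise meaning of \eqref{eq:W} is as follows. When the squares are expanded, every nonzero term contains a product $v_\pi v_\sigma$ with $\pi\preceq\sigma$. For a given $\sigma$ there are finitely many such terms, and we call their sum $W_\sigma$. Each $W_\sigma$ is smooth, and $W_{S,T}$ means $\sum_\sigma W_\sigma$.

\begin{lemma}\label{lem:regularity}
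The numbers $\varepsilon_\sigma$ can be chosen, independently of $S$ and $T$, so that:
\begin{enumerate}
\item $W^0$ and $W_{S,T}$ belong to $C^m(\Omega\times\R^3)$ and satisfy the assumptions of Lemma \ref{lem:legendre};
\item for fixed $S$, the map $T\mapsto W_{S,T}$ is continuous for the uniform norm;
\item if $S\subset T$, then $W_{S,T}$ is convex in $t\in\Omega$.
\end{enumerate}
\end{lemma}

\begin{proof}
Up to a factor $\one_T(\sigma)$ or $\one_T(\sigma^-)$, each term of $W_\sigma$ has the form $a(t)\,b(z)\,v_\pi(z)v_\sigma(z)$. Here $a$ is a smooth function on $\R^3$ that does not depend on $S$ or $T$, and $b$ is either $1$ or a product of two functions $\omega_\tau$ with $\tau\preceq\sigma$. If $\tau\preceq\sigma$ and $\tau\neq\sigma$, then $z_\tau$ is at positive distance from $B_\sigma$. So \eqref{eq:symbol} gives
$$
\|D^jb(z)\|\leq A_{\sigma,j}|z-z_\sigma|^{-j}\quad\text{on }B_\sigma,
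$$
uniformly in $S$. The product $v_\pi v_\sigma$ equals $\varepsilon_\pi\varepsilon_\sigma$ times a fixed smooth function supported in $B_\sigma$, times
$$
(s-s_\sigma)^{\mu_\sigma}\langle y,e_{|\pi|}\rangle\langle y,e_{|\sigma|}\rangle .
$$
This last factor is a homogeneous polynomial of degree $\mu_\sigma+2$ in $z-z_\sigma$. By the Leibniz rule, the $C^{\mu_\sigma+2}(\Omega\times\R^3)$ norms of the terms of $W_\sigma$ therefore add up to at most $A_\sigma\varepsilon_\sigma$. The constant $A_\sigma$ does not depend on $S$, on $T$, or on the numbers $\varepsilon_\tau\in(0,1]$.

Choose $\varepsilon_\sigma$ with $A_\sigma\varepsilon_\sigma\leq2^{-N(\sigma)-2}$. For each finite $j\leq m$, we have $\mu_\sigma+2\geq j$ for all but finitely many $\sigma$. Hence the series defining $W^0$ and $W_{S,T}$ converge absolutely in $C^j$. Since $\mu_\sigma+2\geq2$ for every $\sigma$, their Hessians have norm at most $1/2$. Each term vanishes on $\{y=0\}$ together with its gradient. This proves (1). Statement (2) follows as well, because $W_\sigma$ depends on at most two coordinates of $T$.

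For (3), note that $\sum_{|\sigma|\leq k}W_\sigma$ is given by \eqref{eq:W} with $v_\sigma$ replaced by $0$ whenever $|\sigma|>k$. At a given $z$, at most one $v_\sigma$ of each length is nonzero. So the first two summands of \eqref{eq:W} add up to a convex function of $t$, by Lemma \ref{lem:convexity}. In the last sum, the terms with $\sigma\in T$ are convex by Lemma \ref{lem:caps}. Those with $\sigma\notin T$ vanish, because then $\sigma\notin S$. Now let $k\to\infty$.
\end{proof}

\begin{lemma}\label{lem:independence}
Each of the following identities holds on a neighbourhood of every point $(t,s,0)$ of the kind indicated. The neighbourhoods do not depend on $m$, $S$ or $T$.
\begin{enumerate}
\item $W_{S,T}=W^0$, for $t\in D$ and $s\in[-1,1]$.
\item $W_{S,T}=W^0+\phi\, v_\emptyset^2$, for $t=p_1$ and $s\in J_\emptyset$.
\item $W_{S,T}=W^0+\one_T(\sigma^-)K_k\,(v_{\sigma^-}+v_\sigma)^2$, for $|\sigma|=k\geq1$, $t=c_k^\pm$ and $s\in J_\sigma$.
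\end{enumerate}
\end{lemma}

\begin{proof}
All the functions $K_j$ and $L_j$ vanish on $B(0,3)$, which contains $D$ and $p_1$. Since $\phi=0$ when $w\in D$, we get (1). On $G_\emptyset$ only $v_\emptyset$ can be nonzero, and $\omega_\emptyset=1$ there. Also $\theta_0=1$ near $p_1$ by (G1). This gives (2).

For (3), let $z\in G_\sigma$. Only the finitely many $v_\pi$ with $\pi\preceq\sigma$ can be nonzero at $z$. Since $\chi_\sigma(z)=1$ and $S$ is a tree,
$$
\omega_{\sigma^-}(z)=\omega_\sigma(z)=\one_S(\sigma).
$$
Let $t$ be close to $c_k^\pm$. By (G1), the second summand of \eqref{eq:W} equals $\one_S(\sigma)\,\phi\,(v_{\sigma^-}+v_\sigma)^2$. By Lemma \ref{lem:caps}, the last sum reduces to the term indexed by $\sigma^-$, which equals
$$
\big(\one_T(\sigma^-)K_k-\one_S(\sigma)\phi\big)(v_{\sigma^-}+v_\sigma)^2.
$$
The two terms containing $\one_S(\sigma)$ cancel.
\end{proof}

\section{A key equivalence. Proofs of Theorem \ref{thm:main} and its corollaries}\label{sec:main}

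For each point $(t_0,z_0)$ listed in Lemma \ref{lem:independence}, choose $\delta\in(0,1)$ so that the corresponding identity holds on $B(t_0,\delta)\times B(z_0,2\delta)$ for all $m$, $S$ and $T$. Let $E\subset\R^6$ be the closure of the union of the sets $B(t_0,\delta)\times B(z_0,\delta)$. Then $E$ does not depend on $m$, it is the closure of its interior, and $E\subset\overline B(0,5)\times\overline B(0,2)$.

By Lemmas \ref{lem:legendre}(3) and \ref{lem:independence}, the function
$$
f_T:=(\cL W_{S,T})|_E
$$
is the same for all cofinite trees $S$. Since $\|\cL W-\cL W'\|_\infty\leq\|W-W'\|_\infty$, Lemma \ref{lem:regularity}(2) shows that $T\mapsto f_T$ is a continuous map from $\{0,1\}^\Sigma$ to $C(E)$.

\begin{theorem}\label{thm:key}
The function $f_T$ belongs to $C^m_{\conv}(E)$ if and only if $T$ contains a cofinite tree.
\end{theorem}

\subsection{The sufficiency part of Theorem \ref{thm:key}}
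Let $S\subset T$ be a cofinite tree. By Lemmas \ref{lem:regularity} and \ref{lem:legendre}, the function $\cL W_{S,T}$ is convex and of class $C^m$ on $\Omega\times\R^3$. Lemma \ref{lem:global}, applied to $\overline B(0,5)\times\overline B(0,2)$, gives a convex extension of $f_T$ in $C^m(\R^6)$.

\subsection{The necessity part of Theorem \ref{thm:key}}
Let $F\in C^m(\R^6)$ be convex with $F|_E=f_T$, and write $W=W_{\Sigma,T}$. Because $E$ is the closure of its interior, $F$ and $\cL W$ have the same first and second derivatives on $E$. For $s\in[-1,1]$ put
$$
\Gamma_s:=\{t:(t,s,0)\in E\},\qquad\Phi_s:=\conv\Gamma_s.
$$
The set $\Gamma_s$ contains $D$ and has nonempty interior in $\R^3$. If $|\sigma|=k\geq1$ and $s\in\overline{J_\sigma}$, then $c_k^\pm\in\Gamma_s$, and so
\begin{equation}\label{eq:face}
p_k\in\Phi_s\quad\text{for all}\quad s\in\overline{J_\sigma}.
\end{equation}

Let $H(t,s)=D_y^2F(t,s,0)$ and $M^0(t,s)=D_y^2W^0(t,s,0)$. With $b_\pi(s):=\varepsilon_\pi(s-s_\pi)^{\mu_\pi}\chi_\pi(s,0)$, we have
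\begin{equation}\label{eq:M0}
M^0(t,s)=2\sum_\pi\psi_{|\pi|}(w)\,b_\pi(s)^2\,e_{|\pi|}\otimes e_{|\pi|}.
\end{equation}
On the open subset of $\Omega\times\R$ where $H$ is invertible, define
$$
M:=I-H^{-1}-M^0.
$$
This function is of class $C^{m-2}$. By Lemma \ref{lem:legendre}(2),
\begin{equation}\label{eq:MonE}
M(t,s)=D_y^2(W-W^0)(t,s,0)\quad\text{for all}\quad t\in\Gamma_s.
\end{equation}
In particular, $M(\cdot,s)=0$ on $D$ by Lemma \ref{lem:independence}(1).

\begin{lemma}\label{lem:faces}
Let $s\in[-1,1]$. Then $H(\cdot,s)$ is invertible on $\Phi_s$, and $(M+M^0)(\cdot,s)$ is convex on $\Phi_s$. Moreover, $M(p_k,s)\geq0$ whenever $p_k\in\Phi_s$.
\end{lemma}

\begin{proof}
By Lemma \ref{lem:legendre}(2), the convex function $(t,y)\mapsto F(t,s,y)-s^2/2$ vanishes with its gradient on $\Gamma_s\times\{0\}$. It is therefore nonnegative, and it vanishes with its gradient on $\Phi_s\times\{0\}$. Consequently
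$$
H(t,s)[y]=\lim_{\lambda\to0}2\lambda^{-2}\big(F(t,s,\lambda y)-s^2/2\big)
$$
is a jointly convex function of $(t,y)\in\Phi_s\times\R^2$. It follows that, for each $\eta\in\R^2$,
$$
R_\eta(t):=\sup_{y\in\R^2}\big\{2\langle\eta,y\rangle-H(t,s)[y]\big\}\in[0,\infty]
$$
is concave on $\Phi_s$. It is finite on $\Gamma_s$, where $H$ is positive definite. Given $t\in\Phi_s$, take an interior point $t'\neq t$ of $\Gamma_s$. It lies strictly between $t$ and another point of $\Gamma_s$. So $R_\eta(t')\geq\lambda R_\eta(t)$ for some $\lambda>0$, and $R_\eta(t)$ is finite. As $\eta$ is arbitrary, $H(t,s)$ is positive definite and $R_\eta(t)=H(t,s)^{-1}[\eta]$. Thus $M+M^0=I-H^{-1}$ is convex on $\Phi_s$.

If $p_k\in\Phi_s$, then $[a_k,p_k]\subset\Phi_s$. By (G2) and \eqref{eq:M0}, $M^0(\cdot,s)$ is affine on this segment, so $M(\cdot,s)$ is convex on it. Since $M(\cdot,s)$ vanishes on the part of the segment near $a_k\in D$, it is nonnegative on the whole segment.
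\end{proof}

We say that a sequence $\sigma$ of length $k\geq1$ is \emph{active} if
$$
M(p_k,s_\sigma)[e_{k-1}]>0.
$$
The left-hand side is defined, by \eqref{eq:face} and Lemma \ref{lem:faces}.

\begin{lemma}\label{lem:propagation}
If $\sigma$ is active, then $\sigma^-\in T$, and all but finitely many children of $\sigma$ are active.
\end{lemma}

\begin{proof}
Let $k=|\sigma|$, and first take $s\in J_\sigma$. Since $M^0$ does not depend on $t_3$, the function $M(\cdot,s)$ is convex on $[c_k^-,c_k^+]$. Its values at the endpoints are given by \eqref{eq:MonE} and Lemma \ref{lem:independence}(3). Together with Lemma \ref{lem:faces}, this yields
$$
0\leq M(p_k,s)\leq\one_T(\sigma^-)\big(K_k(c_k^+)+K_k(c_k^-)\big)\,\xi(s)\otimes\xi(s),\qquad \xi(s):=b_{\sigma^-}(s)e_{k-1}+b_\sigma(s)e_k.
$$
If $\sigma^-\notin T$, letting $s\to s_\sigma$ gives $M(p_k,s_\sigma)=0$, which is impossible for an active $\sigma$. Hence $\sigma^-\in T$.

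The same inequalities show that $M(p_k,s)$ is a multiple of $\xi(s)\otimes\xi(s)$. On $J_\sigma$ we have $b_\sigma(s)=\varepsilon_\sigma(s-s_\sigma)^{\mu_\sigma}$, while $b_{\sigma^-}>0$ on $\overline{J_\sigma}$. So the off-diagonal entry $\beta(s):=\langle M(p_k,s)e_{k-1},e_k\rangle$ satisfies
$$
\beta(s)=\frac{b_\sigma(s)}{b_{\sigma^-}(s)}\,M(p_k,s)[e_{k-1}]=(\alpha+o(1))(s-s_\sigma)^{\mu_\sigma}\quad\text{as }s\uparrow s_\sigma,
$$
where $\alpha>0$ because $\sigma$ is active. Now $\beta$ is of class $C^{m-2}$ on a full neighbourhood of $s_\sigma$, and $\mu_\sigma\leq m-2$. By Taylor's theorem, $\beta(s)=(\alpha+o(1))(s-s_\sigma)^{\mu_\sigma}$ also as $s\downarrow s_\sigma$. Hence $\beta(s_\tau)\neq0$ for all but finitely many children $\tau$ of $\sigma$.

Fix such a child $\tau$. By \eqref{eq:face}, $p_{k+1}\in\Phi_{s_\tau}$, so $p_k\in I_k\subset\Phi_{s_\tau}$. The matrix $M(p_k,s_\tau)$ is positive semidefinite by Lemma \ref{lem:faces}, and its off-diagonal entry is nonzero. Therefore
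$$
M(p_k,s_\tau)[e_k]>0.
$$
We have $b_\pi(s_\tau)=0$ unless $\pi\preceq\tau$. So, by \eqref{eq:M0}, $M^0(\cdot,s_\tau)[e_k]$ is a linear combination of the functions $\psi_j$ with $j\leq k+1$ and $j\equiv k\pmod 2$. These are affine on $I_k$ by (G3). Thus $M(\cdot,s_\tau)[e_k]$ is convex on $I_k=[a_k,p_{k+1}]$. It vanishes at $a_k$ and is positive at $p_k$, so it is positive at $p_{k+1}$. This says that $\tau$ is active.
\end{proof}

To finish the proof of Theorem \ref{thm:key}, note that $p_1\in\Gamma_0$ and $\mu_\emptyset=0$. By \eqref{eq:MonE}, Lemma \ref{lem:independence}(2) and continuity,
$$
M(p_1,0)[e_0]=2\varepsilon_\emptyset^2\,\phi(p_1)>0.
$$
Since $M(p_1,\cdot)$ is continuous near $0$, all but finitely many sequences of length one are active. Let $S$ be the set of those $\sigma\in\Sigma$ whose nonempty initial segments are all active. By Lemma \ref{lem:propagation}, $S$ is a cofinite tree. Each element of $S$ has an active child, so the same lemma gives $S\subset T$. \qed

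\subsection{Proofs of Theorem \ref{thm:main} and Corollaries \ref{cor:bodies} and \ref{cor:infty}}

\begin{proof}[Proof of Theorem \ref{thm:main}]
The convex functions form a closed subset of the separable Fr\'echet space $C^m(\R^n)$, and restriction to a compact set is continuous. So $C^m_{\conv}(E)$ is analytic for every compact $E$.

Let $n=6$. By Lemma \ref{lem:trees} and Theorem \ref{thm:key}, the preimage of $C^m_{\conv}(E)$ under the continuous map $U\mapsto f_{T(U)}$ is the set of trees with an infinite branch. Hence $C^m_{\conv}(E)$ is complete analytic. For $n>6$, use the set $E\times[0,1]^{n-6}$ and regard $f_T$ as independent of the new variables. It has a convex $C^m$ extension to $\R^n$ exactly when it has one to $\R^6$.

Finally, a Whitney jet on a set that is the closure of its interior is determined by its term of order zero. If the jets with a convex $C^m$ extension formed a Borel set, then $C^m_{\conv}(E)$ would be Borel by the Lusin--Souslin theorem.
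\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:bodies}]
The graph $\mathcal G_T\subset\R^7$ of $f_T$ depends continuously on $T$. So it suffices to show that $\mathcal G_T$ lies on the boundary of a $C^m$ convex body if and only if $f_T\in C^m_{\conv}(E)$.

If $F$ is a convex $C^m$ extension of $f_T$ and $R$ is large, then
$$
\big\{(x,u)\in\R^6\times\R:\ \smax_1\big(F(x)-u,\ |x|^2+u^2-R^2\big)\leq0\big\}
$$
is such a body. Indeed, its defining function is convex, vanishes on $\mathcal G_T$ and takes negative values, so $0$ is a regular value.

Conversely, let $\mathcal G_T\subset\partial V$ for a $C^m$ convex body $V$, and let $O$ be the interior of the projection of $V$ onto $\R^6$. Over $O$, the boundary $\partial V$ consists of the graphs of two $C^m$ functions $F_-<F_+$, with $F_-$ convex and $F_+$ concave. Near each interior point of $E$, the function $f_T$ coincides with one of them. By Lemma \ref{lem:legendre}(1), that one is $F_-$. Since $\nabla f_T$ is bounded on the interior of $E$, the tangent hyperplanes of $\partial V$ at points of $\mathcal G_T$ are not vertical. Hence $E\subset O$, and we apply Lemma \ref{lem:global} to $F_-$ and $\conv E$.
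\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:infty}]
Fix an open ball $B\supset E$. For $k\geq2$ and $j\in\N$, let $\mathcal K_{k,j}$ be the set of restrictions to $E$ of those convex functions in $C^k(B)$ whose derivatives of orders $0,\dots,k$ are bounded by $j$ and $j$-Lipschitz. This set is compact by the Arzel\`a--Ascoli theorem. By Lemma \ref{lem:global},
$$
C^{k+1}_{\conv}(E)\subset\bigcup_j\mathcal K_{k,j}\subset C^k_{\conv}(E).
$$
So $\bigcap_kC^k_{\conv}(E)$ is Borel. By Theorem \ref{thm:main}, it contains some $f\notin C^\infty_{\conv}(E)$. The jets on $E$ of the extensions of $f$ are determined by $f$, so they are compatible with one another. Whitney's theorem \cite{W34} then gives a $C^\infty$ extension of $f$.
\end{proof}

\section{Extensions from convex sets: proofs of Theorems \ref{thm:C2} and \ref{thm:loss}}\label{sec:convex}

In this section $C\subset\R^n$ is compact and convex, $d$ is the distance to $C$, and $C_r=\{d<r\}$. The letter $A$ denotes constants that do not depend on the scale and may change from line to line.

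\subsection{A general criterion}
The convexity of $d$ allows us to treat each scale separately. No relation between the functions $u_r$ below is required.

\begin{theorem}\label{thm:scales}
Let $2\leq m<\infty$ and $f\in C^m(\R^n)$. The $m$-jet of $f$ on $C$ has a convex extension of class $C^m(\R^n)$ if and only if, for all small $r>0$, there are convex functions $u_r\in C^m(C_r)$ with
\begin{equation}\label{eq:scales}
\sup_{C_r}\|D^j(u_r-f)\|=o(r^{m-j})\quad\text{as }r\to0,\qquad j=0,\dots,m.
\end{equation}
\end{theorem}

\begin{proof}
If $F$ is a convex extension, then $u_r=F$ satisfies \eqref{eq:scales} by Taylor's theorem.

Conversely, put $r_k=4^{-k}$. For $k\geq k_0$ we have convex functions $U_k=u_{20r_k}$ on $C_{20r_k}$ with $\|D^j(U_k-f)\|\leq\gamma_kr_k^{-j}$ for $j\leq m$. Here $\gamma_k=\eta_kr_k^m$, and we may assume that the numbers $\eta_k>0$ decrease to $0$. In particular, $\gamma_{k+1}\leq\gamma_k/16$.

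The function $d_k=d*\zeta_{r_k/4}$ is smooth and convex. It satisfies $|d_k-d|\leq r_k/4$, and $\|D^jd_k\|\leq Ar_k^{1-j}$ for $1\leq j\leq m$. Thus
$$
g_k:=U_k+4\gamma_k(d_k/r_k-2)
$$
is convex on $C_{20r_k}$, and on this set
\begin{equation}\label{eq:gk}
|g_k-f-4\gamma_k(d/r_k-2)|\leq2\gamma_k,\qquad\|D^j(g_k-f)\|\leq A\gamma_kr_k^{-j}\quad(j\leq m).
\end{equation}

Both $g_k$ and $g_{k+1}$ are defined near the shell $X_k=\{r_k\leq d\leq4r_k\}$. By \eqref{eq:gk},
$$
0\leq g_{k+1}-f\leq58\gamma_{k+1}\leq4\gamma_k\quad\text{on }X_k.
$$
Also, $g_k-f\leq-2\gamma_k$ on $\{d=r_k\}$ and $g_k-f\geq6\gamma_k$ on $\{d=4r_k\}$. It follows that $\smax_{\gamma_k}(g_k,g_{k+1})$ equals $g_{k+1}$ near $\{d=r_k\}$ and equals $g_k$ near $\{d=4r_k\}$. So the formulas
$$
F:=\smax_{\gamma_k}(g_k,g_{k+1})\quad\text{on }X_k,\qquad k\geq k_0,
$$
define a $C^m$ function with $D^2F\geq0$ on $C_{4r_{k_0}}\setminus C$. On $X_k$ we have
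$$
F-f=(g_{k+1}-f)+\gamma_k\,h\big((g_k-g_{k+1})/\gamma_k\big).
$$
By \eqref{eq:gk} and the chain rule, $\|D^j(F-f)\|\leq A\gamma_kr_k^{-j}$ there. Hence $\|D^j(F-f)\|=o(d^{m-j})$ as $d\to0$, for $j\leq m$.

Set $F=f$ on $C$. The last estimates show that $F-f$ is of class $C^m$ on $C_{4r_{k_0}}$, with vanishing $m$-jet on $C$. On $C$ we have $D^2F=D^2f=\lim_kD^2U_k\geq0$. So $F$ is convex on $C_{4r_{k_0}}$, and Lemma \ref{lem:global} completes the proof.
\end{proof}

\subsection{The $C^2$ case}
We use the stability of convexity under small errors, due to Hyers and Ulam \cite{HU52} and, in its midpoint form, to Ng and Nikodem \cite{NN93}. The short argument is included.

\begin{proof}[Proof of Theorem \ref{thm:C2}]
Every $C^2$ extension $f$ of the jet satisfies
\begin{equation}\label{eq:taylor}
f(x)-P_y(x)=o(|x-y|^2)\quad\text{as }|x-y|\to0,\text{ uniformly in }y\in C.
\end{equation}
If some extension is convex, then \eqref{MW} follows from \eqref{eq:taylor} and the midpoint inequality for that extension.

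Conversely, assume \eqref{MW} and let $f$ be any $C^2$ extension. Given $x,x'\in C_{2r}$, apply \eqref{MW} with $y,y'$ the points of $C$ nearest to $x,x'$. By \eqref{eq:taylor},
$$
f\Big(\frac{x+x'}{2}\Big)\leq\frac{f(x)+f(x')}{2}+\eta r^2\quad\text{for all}\quad x,x'\in C_{2r},
$$
where $0<\eta=\eta(r)\to0$ as $r\to0$. Let $\Delta$ be the maximum over $[0,1]$ of
$$
q(\lambda)=f((1-\lambda)x+\lambda x')-(1-\lambda)f(x)-\lambda f(x').
$$
By symmetry we may assume that it is attained at some $\lambda\leq1/2$. Then $\Delta\leq\frac12q(2\lambda)+\eta r^2\leq\frac12\Delta+\eta r^2$, so $\Delta\leq2\eta r^2$. By induction, Jensen's inequality for $n+1$ points of $C_{2r}$ holds for $f$ up to an error of $2n\eta r^2$. By Carath\'eodory's theorem, the convex envelope $u$ of $f|_{C_{2r}}$ satisfies $|u-f|\leq2n\eta r^2$ on $C_{2r}$.

For small $r$, let $\delta=\eta^{1/4}r<r$ and $u_r=u*\zeta_\delta$. This function is smooth and convex on $C_r$. On $C_r$, for $j=0,1,2$,
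$$
\|D^j(u_r-f*\zeta_\delta)\|\leq A\eta r^2\delta^{-j}\leq A\eta^{1/2}r^{2-j}.
$$
Since $\zeta$ is even and $f\in C^2$, we also have, uniformly on $C_r$,
$$
|f*\zeta_\delta-f|\leq A\delta^2,\qquad|\nabla(f*\zeta_\delta-f)|\leq A\delta,\qquad\|D^2(f*\zeta_\delta-f)\|=o(1).
$$
As $\delta=o(r)$, condition \eqref{eq:scales} holds with $m=2$, and Theorem \ref{thm:scales} applies.
\end{proof}

Convexity of the data does not imply \eqref{MW}, even on a planar convex body.

\begin{example}
The polynomial $f(t,y)=y^2+t^2y$ has positive semidefinite Hessian on $C=\{t^2\leq y\leq1\}\subset\R^2$. For small $\tau>0$, the points $(\pm\tau,-\tau^2)$ and $(0,-\tau^2)$ are within distance $2\tau^2$ of $C$. Hence every $F\in C^2(\R^2)$ with $F=f$ on $C$ satisfies
$$
F(\tau,-\tau^2)+F(-\tau,-\tau^2)-2F(0,-\tau^2)=-2\tau^4+o(\tau^4),
$$
and so $F$ is not convex.
\end{example}

\subsection{The optimal loss of derivatives}

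\begin{proof}[Proof of Theorem \ref{thm:loss}]
(1) Let $f\in C^{m+2}(\R^n)$ extend the jet. By $(CW^{m+2})$ and Taylor's theorem, $D^2f\geq-\eta(r)r^mI$ on $C_r$, where $0\leq\eta(r)\to0$ as $r\to 0$. The functions $u_r(x)=f(x)+\eta(r)r^m|x|^2$ are convex on $C_r$ and satisfy \eqref{eq:scales}. Now apply Theorem \ref{thm:scales}.

(2) For $(t,y)\in\R\times\R^2$ and a small $c>0$, let
$$
P(y)=y_1^{m-2}(y_1^2-y_2^2),\qquad f(t,y)=|y|^2+t^2P(y),\qquad C=\{|t|\leq c,\ 2|y_2|\leq y_1\leq c\}.
$$
Suppose that $|t|\leq2c$ and $|y|\leq1$. For small $c$ we have $t^2\|D^2P(y)\|\leq1$. Then, for $(\tau,\eta)\in\R\times\R^2$,
$$
D^2f(t,y)[(\tau,\eta)]\geq|\eta|^2+4t\tau\langle\nabla P(y),\eta\rangle+2P(y)\tau^2\geq\big(2P(y)-4t^2|\nabla P(y)|^2\big)\tau^2.
$$
Here $|\nabla P(y)|^2\leq A|y|^{2m-2}\leq A|y|^m$, with $A$ depending only on $m$. On the cone $Y=\{3|y_2|\leq2y_1\}$ we have $P(y)\geq|y|^m/A$. So, if $c$ is small, $D^2f(t,y)\geq0$ for $y\in Y$. In particular, $f$ is convex on $C$.

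For $y\notin Y$ we have $D^2f(t,y)\geq-A|y|^mI$ and $|y|\leq A\,d(t,y)$. Thus $D^2f\geq-Ad^mI$ on a neighbourhood of $C$. By Taylor's theorem, this implies $(CW^m)$ and $(CW^{m+1})$.

Finally, let $F\in C^m(\R^3)$ agree with $f$ on $C$. Since $C$ is a convex body, $F$ and $f$ have the same $m$-jets at $(0,0)$ and $(\pm c,0)$. Therefore
$$
F(c,y)+F(-c,y)-2F(0,y)=2c^2P(y)+o(|y|^m).
$$
This is negative for $y=(\lambda,2\lambda)$ and small $\lambda>0$, so $F$ is not convex.
\end{proof}

\begin{thebibliography}{99}

\bibitem{A13} D. Azagra, \emph{Global and fine approximation of convex functions}, Proc. Lond. Math. Soc. (3) \textbf{107} (2013), 799--824.

\bibitem{ADH24} D. Azagra, M. Drake and P. Haj{\l}asz, \emph{$C^2$-Lusin approximation of strongly convex functions}, Invent. Math. \textbf{236} (2024); arXiv:2311.03481.

\bibitem{ALeGM18} D. Azagra, E. Le Gruyer and C. Mudarra, \emph{Explicit formulas for $C^{1,1}$ and $C^{1,\omega}_{\rm conv}$ extensions of $1$-jets in Hilbert and superreflexive spaces}, J. Funct. Anal. \textbf{274} (2018), 3003--3032.

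\bibitem{AM17} D. Azagra and C. Mudarra, \emph{Whitney extension theorems for convex functions of the classes $C^1$ and $C^{1,\omega}$}, Proc. Lond. Math. Soc. (3) \textbf{114} (2017), 133--158.

\bibitem{AM19a} D. Azagra and C. Mudarra, \emph{Global geometry and $C^1$ convex extensions of $1$-jets}, Anal. PDE \textbf{12} (2019), 1065--1099.

\bibitem{AM19b} D. Azagra and C. Mudarra, \emph{Smooth convex extensions of convex functions}, Calc. Var. Partial Differential Equations \textbf{58} (2019); arXiv:1501.05226.

\bibitem{DM25} T. Deck and C. Mudarra, \emph{Differentiable convex extensions with sharp Lipschitz constants}, arXiv preprint, December 2025.

\bibitem{D24} M. K. Drake, \emph{Finiteness principles for smooth convex functions}, arXiv:2402.16232.

\bibitem{F06} C. Fefferman, \emph{Whitney's extension problem for $C^m$}, Ann. of Math. (2) \textbf{164} (2006), 313--359.

\bibitem{G02} M. Ghomi, \emph{The problem of optimal smoothing for convex functions}, Proc. Amer. Math. Soc. \textbf{130} (2002), 2255--2259.

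\bibitem{HU52} D. H. Hyers and S. M. Ulam, \emph{Approximately convex functions}, Proc. Amer. Math. Soc. \textbf{3} (1952), 821--828.

\bibitem{JLO22} F. Jiang, G. K. Luli and K. O'Neill, \emph{Smooth selection for infinite sets}, Adv. Math. \textbf{407} (2022); arXiv:2109.04905.

\bibitem{K95} A. S. Kechris, \emph{Classical descriptive set theory}, Graduate Texts in Mathematics, vol. 156, Springer, New York, 1995.

\bibitem{M26} C. Mudarra, \emph{The sharp Whitney extension theorem for convex $C^1$ Lipschitz functions}, arXiv:2602.05642.

\bibitem{NN93} C. T. Ng and K. Nikodem, \emph{On approximately convex functions}, Proc. Amer. Math. Soc. \textbf{118} (1993), 103--108.

\bibitem{W34} H. Whitney, \emph{Analytic extensions of differentiable functions defined in closed sets}, Trans. Amer. Math. Soc. \textbf{36} (1934), 63--89.

\bibitem{Y14} M. Yan, \emph{Extension of convex function}, J. Convex Anal. \textbf{21} (2014), 965--987.

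\end{thebibliography}

\end{document}
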